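# Imitation and the Complexity of Deterministic Budget-Balanced Mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

Agents who negotiate a joint decision can usually pay one another, but they may have no outside subsidy and may not accept a lottery. Conitzer asked whether the best mechanism for them can be computed in polynomial time: the welfare-maximizing deterministic mechanism that is strategy-proof, ex-post individually rational and strongly budget balanced. We show that it cannot unless P = NP, and we determine how well it can be approximated.

Suppose each agent has at most $n$ types and a no-trade outcome is available. With two agents and uniform priors, the ratio $1/n$ is achievable and $1/n^{1-\epsilon}$ is NP-hard. With any fixed number $k\ge2$ of agents and arbitrary independent priors, $1/n^k$ is achievable and $1/n^{k-\epsilon}$ is NP-hard. Without a no-trade outcome, even feasibility is NP-complete. We also show that none of the seven variants proposed with the problem has a polynomial-time approximation scheme unless P = NP. Our reductions adapt an idea from the study of imitative deception in Stackelberg games.

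## 1 Introduction

Automated mechanism design treats the choice of a mechanism as an optimization problem over explicitly listed types and outcomes. For a fixed number of agents, several cases have long been understood. When lotteries are allowed, the problem is a linear program. When lotteries and payments are both forbidden, it is NP-hard (Conitzer and Sandholm, 2002). When the budget need not balance, VCG payments implement the efficient outcome.

These cases leave out a basic one, in which the mechanism is deterministic and money moves only among the agents. Efficiency may then be unattainable (Myerson and Satterthwaite, 1983), so the designer must decide which gains to give up. Conitzer (2026), in a note first prepared for a 2015 Simons Institute program, poses the resulting question: *can an optimal deterministic, strategy-proof, ex-post individually rational, strongly budget-balanced mechanism be found in polynomial time?* He suggests two agents with uniform priors as the basic case. He also lists variants with interim individual rationality, Bayesian incentive compatibility and money burning.

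We answer this question using an idea of Gan et al. (2019). They study a Stackelberg leader whose follower can imitate other types. They encode a graph so that prescribing valuable outcomes for two adjacent vertices provokes imitation, which forces the valuable outcomes to form an independent set. With payments this does not work directly, because an imitator can be paid to tell the truth. We therefore arrange for each edge to produce *two* imitators, belonging to different agents, who must be paid out of the same surplus. That surplus covers either one but not both.

### 1.1 Our Contribution

Section 2 illustrates the conflict between imitators, and Section 3 defines the problem and its variants.

Section 4 treats dominant strategies. We prove inapproximability bounds and give simple algorithms that match them for Conitzer's problem. We also show that feasibility is NP-complete when there is no default (no-trade) outcome.

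Section 5 treats Bayesian incentives. One reduction rules out an approximation scheme for all eight versions of the problem, with two agents and uniform priors, even when the second agent has two types. If he has one type, the problem is easy.

The table summarizes the results. "Threshold $1/n^a$" means that this ratio is achievable in polynomial time and $1/n^{a-\epsilon}$ is NP-hard for every $\epsilon\in(0,1)$.

| Incentives | Individual rationality | Budget balance | 2 agents, uniform priors | $k$ agents, arbitrary priors |
|---|---|---|---|---|
| dominant | ex post | strong or weak | threshold $1/n$ | threshold $1/n^k$ |
| dominant | interim | strong | threshold $1/n$ | threshold $1/n^k$ |
| dominant | interim | weak | $1/n^{1/2-\epsilon}$ is NP-hard | threshold $1/n^k$ |
| Bayesian | either | either | no PTAS unless P = NP | no PTAS unless P = NP |

### 1.2 Additional Applications and Related Work

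The model covers bilateral trade in several goods, the choice among versions of a contract, and the financing of a joint project. To our knowledge, no hardness result was previously known for Conitzer's problem.

The closest results are those of Conitzer and Sandholm (2002, 2004), which concern mechanisms without payments or objectives other than welfare. Their hardness without payments holds with one reporting agent, a case that becomes easy once the agents can pay each other. Deterministic revenue maximization is hard for correlated bidders (Papadimitriou and Pierrakos, 2011) and, by a reduction from independent set, for two-stage sales (Papadimitriou et al., 2016).

Another line of work compares budget-balanced mechanisms with the efficient outcome. Randomized Bayesian mechanisms recover a constant fraction of the gains from bilateral trade (Deng et al., 2022). The exact fraction is one half (Liu et al., 2026), and this extends to multidimensional markets (Bergemann et al., 2026). Those guarantees do not address deterministic or dominant-strategy mechanisms.

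We borrow several devices. Both the encoding of edges by imitation and the use of a type that has no prior weight but shapes incentives appear in Gan et al. (2019). The alternating sum in Proposition 2 is a classical tool for studying budget balance (see Walker, 1980). The buyer in Theorem 7 adapts the vertex-cover reduction of Guruswami et al. (2005), and Proposition 8 uses their single-price argument. Our approximation algorithms are variations on posted prices (cf. Hagerty and Rogerson, 1987).

## 2 A Motivating Example

We begin with a discrete form of the Myerson–Satterthwaite obstruction. A buyer values a good at 1 or 3, and a seller has cost 0 or 2. The four profiles are equally likely, and the surplus from trade is as follows.

| | cost 0 | cost 2 |
|---|---|---|
| **value 1** | 1 | −1 |
| **value 3** | 3 | 1 |

Suppose a strategy-proof, ex-post individually rational mechanism trades at both $(1,0)$ and $(3,2)$. At $(1,0)$ the buyer pays at most 1. So at $(3,0)$ he can secure utility 2 by imitating the low value. At $(3,2)$ the seller receives at least 2. So at $(3,0)$ she can secure utility 2 by imitating the high cost.

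The two agents together are thus owed 4 at a profile whose surplus is 3. A budget-balanced mechanism must abandon one of the two small trades. Posting the price 1 is optimal and gives expected welfare 1.

**Remarks.** (i) The conflict does not depend on the probability of $(3,0)$. A very unlikely profile can restrict what happens at likely ones.

(ii) A lottery softens the conflict. We can keep the price 1 when the cost is 0 and, at $(3,2)$, trade at price 2 with probability $1/2$. This is strategy-proof and has welfare $9/8$.

(iii) Two obstacles separate the example from a reduction. First, its conflicts are bipartite, with the buyer's claim on one side and the seller's on the other. Second, when there are many outcomes, the designer may satisfy an imitator with a different outcome that causes no further conflict. The *probe* types of Section 4 remove both obstacles.

## 3 The Model

### 3.1 Mechanism Design Basics

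There is a fixed number $k\ge2$ of agents. Agent $i$ has a finite type set $\Theta_i$ with a prior, and types are independent. Let $\Theta=\prod_i\Theta_i$ and $n=\max_i|\Theta_i|$. There is a finite outcome set $O$, and type $\theta_i$ has a rational value $u_i(\theta_i,o)$ for each outcome $o$. All these data are listed explicitly.

A deterministic mechanism $(f,p)$ chooses an outcome $f(\theta)$ and a payment $p_i(\theta)$ *to* each agent. The truthful utility of agent $i$ is
$$U_i(\theta)=u_i(\theta_i,f(\theta))+p_i(\theta).$$
The mechanism is *dominant-strategy incentive compatible* (DSIC) if no type $\theta_i'$ ever gains by imitating a type $\theta_i$. Equivalently, for all $i$, $\theta$ and $\theta_i'$,
$$U_i(\theta_i',\theta_{-i})\ \ge\ U_i(\theta)+u_i(\theta_i',f(\theta))-u_i(\theta_i,f(\theta)).\tag{1}$$
It is *ex-post individually rational* (ex-post IR) if $U_i(\theta)\ge0$ always. It is *strongly budget balanced* (SBB) if $\sum_ip_i(\theta)=0$ always. Its *welfare* is $\mathbb E[\sum_iU_i(\theta)]$.

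Conitzer's problem, which we call **Opt-BB**, is to maximize welfare over deterministic mechanisms that are DSIC, ex-post IR and SBB.

### 3.2 Variants

Each requirement has a relaxation.

- *Bayesian incentive compatibility* (BIC) requires (1) only in expectation over $\theta_{-i}$.
- *Interim IR* requires $U_i(\theta)\ge0$ only in expectation over $\theta_{-i}$.
- *Weak budget balance* (WBB) requires only $\sum_ip_i(\theta)\le0$. The amount $-\sum_ip_i(\theta)$ is *burned*, and it reduces welfare.

This gives eight versions, including Opt-BB. The decision form of each is in NP, since for a given $f$ the payments solve a linear program.

Except in Theorem 5, we assume a *default outcome* $o_0$ that every type values at 0. The optimum is then nonnegative. A $\rho$-approximation algorithm outputs a feasible mechanism with at least $\rho$ times the optimal welfare. In every version the optimum is at most the first-best welfare
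$$\mathrm{FB}=\mathbb E[\sigma(\theta)],\qquad\text{where }\ \sigma(\theta)=\max_o\sum_iu_i(\theta_i,o).$$

## 4 Computing the Optimal Mechanism

This section concerns the four DSIC versions. Theorems 3–5 give the hardness results, and Theorem 6 gives the algorithms.

### 4.1 Hardness of Approximation

Let $G=(V,E)$ be a graph with $q$ vertices and independence number $\alpha$. We use the following theorem of Zuckerman (2007): for every $\delta>0$, unless P = NP, no polynomial-time algorithm always finds an independent set of size at least $\alpha/q^{1-\delta}$. Small graphs can be solved by enumeration, so we assume $q$ is large.

**The construction.** The outcomes are $o_0$ and a set of *deals*. Each deal $o$ has a label $S(o)$, which is an independent set of $G$. Each agent has some *main* types, and each main type *accepts* certain deals. The deals and main types will be specified in each reduction.

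Every agent also has the *auxiliary* types in the last four rows below. Let $K=2k+3$. Every type values $o_0$ at 0 and every deal it does not accept at $-M$, where $M>kK$.

| Type | Accepts deal $o$ if | Value of an accepted deal |
|---|---|---|
| main | specified in the reduction | 1 |
| probe $v$, for $v\in V$ | $v\in S(o)$ | 2 |
| judge $(u,v)$, for each ordered pair of adjacent vertices | $u\in S(o)$ or $v\in S(o)$ | $K$ if $u\in S(o)$; 2 if $v\in S(o)$ |
| wildcard $*$ | always | 2 |
| quitter $\bot$ | never | – |

A judge's value is well defined because labels are independent sets. A profile is *main* if all its types are main, and it is *served* if $f$ chooses a deal there. Let $I(f)$ be the union of the labels $S(f(\theta))$ over all served main profiles $\theta$.

Call a mechanism *admissible* if it is DSIC and ex-post IR and satisfies $\sum_ip_i(\theta)\le1/2$ everywhere. Allowing this small deficit will let us handle interim IR.

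**Proposition 1.**

*(a) For every independent set $I$, there is a DSIC, ex-post IR mechanism without payments that serves every profile at which all agents accept a common deal with label contained in $I$.*

*(b) If $(f,p)$ is admissible, then $I(f)$ is an independent set.*

*Proof.* (a) Let $R$ be the set of deals with label contained in $I$. At each profile, choose a deal in $R$ that all agents accept if there is one, and choose $o_0$ otherwise. This is ex-post IR.

Each type has the same positive value for all the deals in $R$ that it accepts. For a judge $(u,v)$, this holds because $I$ contains at most one of $u$ and $v$. Hence at a served profile no agent can do better by lying. At an unserved profile, a lie produces either $o_0$ or a deal in $R$ that all the other agents accept. The liar does not accept that deal, since otherwise the profile would be served. So the mechanism is DSIC.

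(b) We make two observations.

- **(A)** Every agent accepts the deal chosen at a served profile. Otherwise total utility there would be at most $(k-1)K-M+\frac12<0$.
- **(B)** If $\theta$ is served and $\theta_i'$ values $f(\theta)$ at least 1 more than $\theta_i$ does, then $(\theta_i',\theta_{-i})$ is served. Indeed, (1) and ex-post IR give total utility at least 1 there, whereas $o_0$ allows at most $1/2$.

Suppose that adjacent vertices $u$ and $v$ both lie in $I(f)$. Consider the profile
$$\xi=\big((u,v),\,(v,u),\,*,\dots,*\big).$$
Start at a served main profile whose deal has $v$ in its label, and change the types one at a time.

1. Change agent 2 to probe $v$. His value for the current deal rises from 1 to 2, so the new profile is served by (B). By (A), as long as agent 2 keeps this type, every deal chosen has $v$ in its label.
2. Change agents $3,\dots,k$ in turn to $*$. Each change raises that agent's value for the current deal from 1 to 2, so the profile stays served.
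3. Change agent 1 to judge $(u,v)$. The current label contains $v$, so his value rises from 1 to 2. The profile stays served, and the label of its deal still contains $v$.
4. Change agent 2 from probe $v$ to judge $(v,u)$, which gives $\xi$. His value for the current deal rises from 2 to $K$.

By (1) and ex-post IR, the last step gives $U_2(\xi)\ge K-2$.

Now start at a served main profile whose deal has $u$ in its label. Exchange the roles of agents 1 and 2, and of $u$ and $v$. The same steps end at the same profile $\xi$ and give $U_1(\xi)\ge K-2$. Total utility at $\xi$ is therefore at least $2K-4$.

However, the label of the deal at $\xi$ contains exactly one of $u$ and $v$. Its total value is $K+2+2(k-2)=2K-5$. Total utility is thus at most $2K-5+\frac12$, a contradiction. ∎

The quitter types let us recover ex-post IR when it is not imposed.

**Proposition 2.** *Let $(f,p)$ be DSIC and WBB. Suppose that at every profile containing $\bot$ it chooses $o_0$ and burns at most $2^{-k-1}$. Then $(f,p')$ is admissible for some $p'$. In particular, $I(f)$ is independent.*

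*Proof.* Let $h_i(\theta_{-i})=p_i(\bot,\theta_{-i})$ and $p_i'(\theta)=p_i(\theta)-h_i(\theta_{-i})$. The subtracted term does not depend on agent $i$'s report, so DSIC is preserved. Under $p'$, reporting $\bot$ gives any type utility 0. Hence DSIC implies ex-post IR.

It remains to bound $H(\theta)=\sum_ih_i(\theta_{-i})$. First suppose $\theta_j=\bot$ for some $j$. Then $p_j(\theta)=h_j(\theta_{-j})$ by definition. For $i\ne j$, the outcome is $o_0$ whatever agent $i$ reports, so DSIC forces $p_i(\theta)=h_i(\theta_{-i})$. Thus $H(\theta)=\sum_ip_i(\theta)$, and $|H(\theta)|\le2^{-k-1}$.

For an arbitrary $\theta$ and $A\subseteq[k]$, let $\theta^A$ be obtained by replacing the types of the agents in $A$ with $\bot$. Since $h_i$ ignores coordinate $i$, its terms cancel in pairs in the alternating sum, and
$$\sum_{A\subseteq[k]}(-1)^{|A|}H(\theta^A)=0.$$
Every term with $A\neq\emptyset$ has absolute value at most $2^{-k-1}$, so $|H(\theta)|\le1/2$. Therefore $\sum_ip_i'(\theta)=\sum_ip_i(\theta)-H(\theta)\le1/2$. ∎

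**The product instance.** Fix an integer $r\ge3$. Each agent's main types are the tuples in $V^r$. The deals are the tuples $o=(t_1,\dots,t_k)\in(V^r)^k$ whose vertices together form an independent set, and this set is $S(o)$. Main type $t$ of agent $i$ accepts $o$ exactly when $t_i=t$.

Each agent has $q+2|E|+2\le2q^2$ auxiliary types, so $q^r\le n\le2q^r$. Set
$$B=kKn^k,\qquad M=kK+2B^{k+1}.$$
The instance has polynomial size. At a main profile $\theta$, the only deal that all agents can accept is $\theta$ itself, and its total value is $k$. This has two consequences.

- **(C)** By Proposition 1(a), some mechanism that is feasible in every version serves $\alpha^{rk}$ main profiles and has nonnegative utilities everywhere.
- **(D)** A mechanism that chooses only $o_0$ and deals accepted by all agents serves at most $|I(f)|^{rk}$ main profiles.

**Theorem 3.** *Fix $k\ge2$ and $\epsilon\in(0,1)$. Unless P = NP, neither Opt-BB nor any other DSIC version has a polynomial-time $1/n^{k-\epsilon}$-approximation algorithm.*

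*Proof.* Take the product instance with $r=3$. Give each main type weight 1, the quitter weight $2^{k+1}B^k$, and every other type weight $1/B$. The priors are proportional to these weights. Let $w(\theta)$ be the product of the weights in $\theta$, so that welfare is proportional to
$$W=\sum_\theta w(\theta)\sum_iU_i(\theta).$$
By (C), the mechanism $(f,p)$ returned by the supposed algorithm has
$$W\ \ge\ k\alpha^{rk}/n^{k-\epsilon}\ >\ 0.\tag{2}$$

We check the hypotheses of Proposition 2. At a profile containing $\bot$, every outcome has nonpositive total value. Every other profile has weight at most 1 and total value at most $kK$. So the positive weighted values sum to at most $B$.

A deal that some agent does not accept would contribute at most $B^{-k}(kK-M)=-2B$, contradicting (2). Hence no such deal is chosen, and in particular $f$ chooses $o_0$ wherever $\bot$ is present. Also by (2), the weighted sum of burned money is at most $B$. A profile containing $\bot$ has weight at least $2^{k+1}B^k\cdot B^{-(k-1)}=2^{k+1}B$, so at most $2^{-k-1}$ is burned there.

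Proposition 2 now shows that $I(f)$ is independent. Let $I=I(f)$, or a single vertex if $I(f)$ is empty. The non-main profiles contribute at most $n^k\cdot kK/B=1$ to $W$. By (D),
$$W\le k|I|^{rk}+1\le2k|I|^{rk}.$$
Combining this with (2) and $n\le2q^r$ gives
$$|I|\ \ge\ \frac{\alpha}{2^{(k+1)/(rk)}\,q^{1-\epsilon/k}}\ \ge\ \frac{\alpha}{q^{1-\epsilon/(2k)}}$$
for large $q$. Zuckerman's theorem then implies P = NP. ∎

With uniform priors we cannot make the auxiliary types unlikely. Instead we make them a small minority by taking $r$ large.

**Theorem 4.** *Fix $\epsilon\in(0,1/2)$, and consider two agents with uniform priors. Unless P = NP:*

*(a) Opt-BB has no polynomial-time $1/n^{1-\epsilon}$-approximation algorithm. The same holds if we relax either SBB to WBB or ex-post IR to interim IR.*

*(b) If we make both relaxations, there is no polynomial-time $1/n^{1/2-\epsilon}$-approximation algorithm.*

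*Proof.* (a) Take the product instance with $k=2$ and $r=\lceil6/\epsilon\rceil$, so that $kK=14$. Let $(f,p)$ be the algorithm's output, and let $W=\sum_\theta\sum_iU_i(\theta)$. By (C),
$$W\ge2\alpha^{2r}/n^{1-\epsilon}>0.$$
As in Theorem 3, the positive values sum to at most $B$, so $f$ never chooses a deal that some agent does not accept. If the mechanism is ex-post IR, it is admissible. If it is SBB, Proposition 2 applies. In both cases $I(f)$ is independent.

There are at most $2\cdot2q^2\cdot n\le8q^{r+2}$ non-main profiles. By (D),
$$W\le2|I(f)|^{2r}+112\,q^{r+2}.\tag{3}$$
Suppose $\alpha\ge q^{1-\epsilon/4}$. Then
$$W\ \ge\ \frac{2q^{2r-\epsilon r/2}}{2q^{r-\epsilon r}}\ =\ q^{r+\epsilon r/2}\ \ge\ q^{r+3}.$$
For $q\ge114$, inequality (3) gives $|I(f)|\ge\sqrt q\ge\alpha/q^{1-\epsilon/4}$. If instead $\alpha<q^{1-\epsilon/4}$, a single vertex meets this last bound. So the larger of $I(f)$ and a single vertex always meets it, and Zuckerman's theorem implies P = NP.

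(b) Take the instance from (a), and write $n_0$ for its number of types, so that $B=14n_0^2$. Replace each agent's quitter with $8B$ identical copies. The new number of types is $n\le113n_0^2$. For large $q$,
$$1/n^{1/2-\epsilon}\ \ge\ 1/(11\,n_0^{1-2\epsilon})\ \ge\ 1/n_0^{1-\epsilon}.$$
The mechanism in (C) extends by treating all copies alike. So the algorithm's output has $W\ge2\alpha^{2r}/n_0^{1-\epsilon}$.

Profiles containing a quitter still have nonpositive value. As before, only deals accepted by both agents are chosen, inequality (3) holds, and at most $B$ is burned in total. Each agent therefore has a copy of $\bot$ such that at most $1/8$ is burned over all profiles containing that copy. Restrict the mechanism by deleting the other copies. Proposition 2 shows that $I(f)$ is independent, and the calculation in (a) finishes the proof. ∎

Conitzer's formulation does not require a default outcome. Without one, no approximation is possible at all.

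**Theorem 5.** *Without a default outcome, it is NP-complete to decide whether an instance of Opt-BB is feasible, even with two agents.*

*Proof.* We reduce from 3-SAT. Let $G$ have a vertex for each occurrence of a literal, with edges between opposite literals. The deals are the vertices, with $S(v)=\{v\}$. Agent 1 has one main type per clause, which accepts the occurrences in that clause. Agent 2 has one main type, which accepts all deals. By Proposition 1, the formula is satisfiable exactly when some feasible mechanism serves every main profile.

Now delete $o_0$. For each non-main profile $\theta$, add an outcome $o_\theta$ that agent $i$ values at 0 if his type is $\theta_i$, and at $-M$ otherwise.

Given a feasible mechanism for the old instance that serves every main profile, replace $o_0$ with $o_\theta$ at each unserved $\theta$. Truthful utilities are unchanged and no lie becomes more attractive. So the new instance is feasible.

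Conversely, take a feasible mechanism for the new instance. It can choose $o_\theta$ only at $\theta$, since elsewhere the total value of $o_\theta$ is negative. It therefore serves every main profile. Where it chooses $o_\theta$, ex-post IR and SBB force both payments to be 0. Replace each $o_\theta$ with $o_0$. A lie leading to $o_0$ then gives utility 0, which is unprofitable by ex-post IR. We obtain a feasible mechanism for the old instance that serves every main profile. ∎

### 4.2 Matching Algorithms and Small Type Sets

The exponents in Theorems 3 and 4(a) are optimal. In both algorithms below, agent 1 chooses from a menu of priced outcomes.

**Theorem 6.** *A deterministic, DSIC, ex-post IR, SBB mechanism can be computed in polynomial time with welfare at least:*

*(a) $\mathrm{FB}/n^{k-1}$, if the priors are uniform;*

*(b) $\mathrm{FB}/L$ for arbitrary priors, where $L=\min\{\,n^k,\ \prod_{i\ge2}|\Theta_i|\,2^{|\Theta_i|-1}\}$.*

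*Proof.* (a) For $i\ge2$, let $c_i(o)=\max_{\theta_i}u_i(\theta_i,o)$. Call $o$ *available* at $\theta$ if $u_i(\theta_i,o)=c_i(o)$ for all $i\ge2$. The default outcome is always available. Choose an available outcome maximizing $u_1(\theta_1,o)+\sum_{i\ge2}c_i(o)$, and let each agent $i\ge2$ pay $c_i(o)$ to agent 1.

Agent 1 receives his favorite entry of a menu that he cannot influence and that includes utility 0. Every other agent gets 0 by reporting truthfully and at most 0 by lying. So the mechanism is feasible.

Fix $\theta_1$, and choose $\theta_{-1}$ and $o$ jointly to maximize total value. Then $o$ is available at $(\theta_1,\theta_{-1})$, so total utility there is $\max_\tau\sigma(\theta_1,\tau)$. This is at least $n^{-(k-1)}\sum_\tau\sigma(\theta_1,\tau)$. Summing over $\theta_1$ proves the bound.

(b) Fix a profile $\tau$ of agents $2,\dots,k$. The *pattern* of an outcome $o$ is the tuple $A=(A_2,\dots,A_k)$ with
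$$A_i=\{\theta_i:\ u_i(\theta_i,o)\ge u_i(\tau_i,o)\}.$$
Note that $\tau_i\in A_i$. Define a mechanism for the pair $(\tau,A)$ as follows. If $\theta_i\in A_i$ for all $i\ge2$, agent 1 gets his favorite among $o_0$ and the outcomes with pattern $A$, where outcome $o$ brings him the payment $u_i(\tau_i,o)$ from each agent $i\ge2$. Otherwise the outcome is $o_0$ and nobody pays.

Agent 1 again faces a menu that he cannot influence. The report of an agent $i\ge2$ matters only through its membership in $A_i$. Types in $A_i$ get nonnegative utility from every menu entry, and the other types get nonpositive utility. So the mechanism is feasible.

For each profile $\theta$, take $\tau=\theta_{-1}$ and let $A$ be the pattern of an efficient outcome at $\theta$. The resulting mechanism attains $\sigma(\theta)$ at $\theta$. At most $L$ distinct pairs $(\tau,A)$ arise in this way. Utilities are nonnegative, so the welfares of these mechanisms sum to at least $\mathrm{FB}$. Return the best one. ∎

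If agents $2,\dots,k$ have boundedly many types, part (b) gives a constant ratio. If they have one type each, then $L=1$ and the mechanism is optimal.

## 5 Generalization to Bayesian Incentive Compatibility

Under BIC and interim IR, a claim that arises at one profile can be paid at another. The local contradiction of Proposition 1 is then unavailable. We instead add up the claims of all imitators and compare the sum with the total surplus.

**Theorem 7.** *There is a constant $\lambda>0$ such that, unless P = NP, none of the eight versions has a polynomial-time $(1-\lambda)$-approximation algorithm. This holds with two agents, uniform priors, two types for the second agent, and integer values bounded by a constant.*

*Proof.* There is a constant $\gamma>0$ such that finding an independent set of size at least $(1-\gamma)\alpha$ in a cubic graph is NP-hard (Alimonti and Kann, 2000). Let $G$ be cubic, so that $|E|=3q/2$ and $\alpha\ge q/4$. Set
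$$c=1+\lceil32/\gamma\rceil,\qquad\lambda=\frac{\gamma}{8(c+4)}.$$
The outcomes are $o_0$ and, for each $v\in V$, the sale $o_v$ of an item $v$.

- Agent 1 is a buyer with type set $V\cup E$. A vertex type $v$ values $o_v$ at $c+1$. An edge type $e$ values $o_v$ at 1 if $v\in e$. All his other values are 0.
- Agent 2 is a seller with types $\mathsf L$ and $\mathsf H$. Every sale has value 0 for $\mathsf L$ and value $-c$ for $\mathsf H$.

Let $W$ denote the sum of all utilities over all profiles, which is proportional to welfare.

Given a maximum independent set $I^*$, price item $v$ at $c$ if $v\in I^*$, and at 1 otherwise. Offer all items when the seller reports $\mathsf L$, and only those in $I^*$ when she reports $\mathsf H$. A vertex type buys its own item whenever it is offered, and nothing otherwise. An edge type buys an endpoint outside $I^*$ against $\mathsf L$, and nothing against $\mathsf H$. These choices are optimal for the buyer.

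If the buyer's type is in $I^*$, the seller's report changes nothing. Otherwise her report decides between a sale at price 1 and no sale. Type $\mathsf L$ prefers the former and type $\mathsf H$ the latter. The mechanism is thus DSIC, ex-post IR and SBB. It achieves
$$W^*=(c+1)q+|E|+\alpha\ \le\ (c+4)q.$$

Conversely, take any deterministic mechanism that is BIC, interim IR and WBB. Define:

- $C$, the set of vertices $v$ such that $f(e,\mathsf L)=o_v$ for some edge $e\ni v$;
- $x$, the number of edges that do not receive one of their endpoints against $\mathsf L$;
- $y$, the number of buyer types that receive an item against $\mathsf H$.

A sale against $\mathsf H$ has total value at most 1. So WBB gives
$$W\le(c+1)q+|E|-x+y.\tag{4}$$

Let $X(t)=U_1(t,\mathsf L)+U_1(t,\mathsf H)$ and $Y(s)=\sum_tU_2(t,s)$. All these quantities are nonnegative by interim IR, and they sum to $W$.

A type $v\in C$ can imitate an edge $e\ni v$ with $f(e,\mathsf L)=o_v$. The difference in values in (1) is $c$ against $\mathsf L$ and at least $-1$ against $\mathsf H$. Hence BIC gives $X(v)\ge X(e)+c-1\ge c-1$. Likewise $\mathsf L$ can imitate $\mathsf H$, so $Y(\mathsf L)\ge Y(\mathsf H)+cy\ge cy$. Therefore
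$$W\ge(c-1)|C|+cy.\tag{5}$$
Inequalities (4) and (5) imply $(c-1)(|C|+y)\le(c+1)q+|E|$, and so
$$y\le q-|C|+\frac{4q}{c-1}.$$

Every edge inside $V\setminus C$ is counted by $x$. Deleting one endpoint of each such edge leaves an independent set $I$ with $|I|\ge q-|C|-x$. Substituting into (4) gives
$$W\le(c+1)q+|E|+|I|+\frac{4q}{c-1}.$$
If $W\ge(1-\lambda)W^*$, it follows that
$$|I|\ \ge\ \alpha-\lambda(c+4)q-\frac{4q}{c-1}\ \ge\ \alpha-\frac{\gamma q}{4}\ \ge\ (1-\gamma)\alpha.$$

The mechanism achieving $W^*$ meets the strictest requirements, and the converse used only the weakest ones. The reduction therefore applies to all eight versions. ∎

The theorem extends to $k>2$ by adding agents with one type and zero values, since their expected utilities are nonnegative and (5) is unaffected.

The polynomial gap of Theorem 4 does not carry over to all the Bayesian versions.

**Proposition 8.** *For two agents with uniform priors, a deterministic, BIC, interim IR, SBB mechanism with welfare at least $\mathrm{FB}/(1+\ln n)$ can be computed in polynomial time.*

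*Proof.* For each profile $\tau$, form a menu that offers $o_0$ for free and every other outcome $o$ at price $\sigma(\tau)-u_2(\tau_2,o)$, paid by agent 1 to agent 2. Agent 1 gets his favorite entry, with ties broken by a fixed rule that favors buying. Agent 2's report selects the menu that maximizes her expected utility. This mechanism is BIC and SBB, and agent 1's utility is nonnegative.

Fix $\theta_2$, let $m=|\Theta_1|$, and sort the numbers $\sigma(\cdot,\theta_2)$ as $s_1\ge\dots\ge s_m\ge0$. For each $j$, some menu gives type $\theta_2$ utility $s_j$ from every sale. If $s_j>0$, at least $j$ types buy from that menu. Her expected utility is therefore at least
$$\max_j\frac{j\,s_j}{m}\ \ge\ \frac{1}{1+\ln m}\cdot\frac1m\sum_js_j.$$
This gives interim IR, and averaging over $\theta_2$ gives the welfare bound. ∎

## 6 Conclusion

Optimal deterministic budget-balanced mechanisms are NP-hard to compute in every version that Conitzer proposed. For his main problem, simple priced menus already achieve the best possible exponent, both for two agents with uniform priors and for any fixed number of agents with arbitrary priors. The hardness comes from imitators on different sides of a deal whose claims must be met from one surplus.

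We have not determined the exact approximation threshold in three settings: the Bayesian versions, uniform priors with three or more agents, and uniform priors with both interim IR and money burning. Our reductions also use many outcomes, so they leave open the complexity for a fixed number of outcomes.
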